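# Changing the knot type of a clean Lagrangian intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let two Lagrangian spheres in a symplectic 6-manifold meet cleanly along a circle. Smith asked whether a Hamiltonian isotopy can change the knot type of this circle. We prove that it can. Any knot can be changed into any other, even in a Weinstein manifold with vanishing first Chern class. The key step uses a Dehn twist to carry a connected summand of the knot from one sphere to the other. We also prove that in a Liouville manifold with $c_1=0$, the product of the two Alexander polynomials is conserved if the framing is zero. Finally, in a closed toric manifold, we untie a trefoil in one sphere without tying a knot in the other.

## 1. Introduction

**Background and motivation.** Let $X$ be a symplectic manifold of dimension 6. A *clean pair* is a pair $(S_1,S_2)$ of oriented Lagrangian 3-spheres in $X$ which meet cleanly along a single circle. This circle is a knot $K_1$ in $S_1$ and a knot $K_2$ in $S_2$. We call $(K_1,K_2)$ the *type* of the pair.

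Two clean pairs $(S_1,S_2)$ and $(S_1',S_2')$ are *Hamiltonian isotopic* if $S_i'=\varphi_i(S_i)$ for some $\varphi_1,\varphi_2\in\operatorname{Ham}_c(X)$. By applying $\varphi_1^{-1}$, one may always keep the first sphere fixed.

If $X$ is a Liouville manifold, the Floer cohomology of a clean pair is $H^*(S^1)$ [Poz]. So the two spheres cannot be separated, but this group carries no information about the type. Smith asked the following; see [GP, Question 1.5].

**Question 1.1.** Can the type of a clean pair change under a (nearby) Hamiltonian isotopy?

An isotopy is *nearby* if it is supported in the plumbing of $T^*S_1$ and $T^*S_2$ which forms a neighborhood of $S_1\cup S_2$. Okamoto [O1] posed the parallel question for the zero section of $T^*\mathbb R^3$ and the conormal bundle of a knot. The results obtained so far on these questions are all obstructions. To our knowledge, no example in which the knot changes has been found. In this paper we answer Question 1.1 for general Hamiltonian isotopies.

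**Notation.** We write $U$ for the unknot, $T_{p,q}$ for the $(p,q)$-torus knot, and $\Delta_K$ for the symmetric Alexander polynomial with $\Delta_K(1)=1$. A clean pair has a *framing* $k\in\mathbb Z_{\ge0}$, recalled in Subsection 2.1.

**Main results.** The first result says that connected summands can pass from one sphere to the other.

**Theorem 1.2** (Theorem 3.5). *Let $J_1,J_2,J_3$ be any oriented knots. There is a Weinstein 6-manifold $X$ with $c_1(X)=0$ containing mutually Hamiltonian isotopic clean pairs of all the types*
$$(J_a\#J_b,\ J_c)\quad\text{and}\quad(J_c,\ J_a\#J_b),\qquad\{a,b,c\}=\{1,2,3\}.$$
*The framing of the pair of type $(J_1\#J_2,J_3)$ can be prescribed arbitrarily.*

Taking $J_2=U$, we find that the knot in one sphere is subject to no constraint at all.

**Corollary 1.3.** *For any knots $K$ and $K'$, there are a Weinstein 6-manifold $X$, Lagrangian spheres $S_1,S_2\subset X$ and $\varphi\in\operatorname{Ham}_c(X)$ with the following property. The intersections $S_1\cap S_2$ and $S_1\cap\varphi(S_2)$ are clean circles, of knot types $K$ and $K'$ in $S_1$ respectively.*

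Here is the idea. We construct three Lagrangian spheres $A_1,A_2,A_3$, any two of which meet at one point, and each $A_j$ contains a copy of $J_j$. The Lagrangian surgery $A_1\#A_2$ can be made to meet $A_3$ in a circle of type $(J_1\#J_2,J_3)$. Similarly, $A_2$ meets $A_3\#A_1$ in a circle of type $(J_2,J_3\#J_1)$. The Dehn twist about $A_1$ carries the second pair to the first, up to isotopy of each sphere separately.

The second result is a conservation law. It holds for arbitrary Hamiltonian isotopies.

**Theorem 1.4** (Theorem 4.4). *Let $X$ be a Liouville 6-manifold with $c_1(X)=0$. Suppose that clean pairs of types $(K_1,K_2)$ and $(K_1',K_2')$ in $X$ are Hamiltonian isotopic. If the first has framing $0$, then so does the second, and*
$$\Delta_{K_1}\Delta_{K_2}=\Delta_{K_1'}\Delta_{K_2'}.$$

By Theorem 1.2, the individual factors are not conserved. Under the hypotheses of Theorem 1.4, a trefoil can move to the other sphere but cannot disappear from both. The third result shows that a trefoil can disappear from both spheres in a closed manifold.

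**Theorem 1.5** (Theorem 5.2). *Let $pq'-qp'=\pm1$. There is a smooth projective toric threefold with a Kähler form which contains Hamiltonian isotopic clean pairs of types $(T_{p,q},U)$ and $(T_{p',q'},U)$. In particular, a pair of type $(U,U)$ can be Hamiltonian isotopic to one of type $(T_{2,3},U)$.*

**Relation to preceding results.** A nearby isotopy cannot change the type $(U,U)$. This was proved for framing 0 by Smith–Wemyss [SW], for framing 1 by Ganatra–Pomerleano [GP], and for all framings by Asplund–Li [AL]. Theorem 1.5 shows that the word "nearby" cannot be dropped from their theorem.

In $T^*\mathbb R^3$, Okamoto [O1, O2] obtained constraints from augmentation varieties. Asano–Okamoto [AO] constructed an epimorphism of knot groups, and proved that the $(2,q)$-torus knots and the figure-eight knot cannot change.

Our isotopies are not nearby, and **we do not settle the nearby form of Question 1.1 for general knots, or Okamoto's question in $T^*\mathbb R^3$.** The proof of Theorem 1.2 needs a sphere with nonzero intersection number with $S_1$, which neither setting contains. Remark 3.6 gives the analogue of Theorem 1.2 for a conormal-like solid torus in a larger manifold.

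Several ingredients are due to others. The relation between Dehn twists and surgery is Seidel's [S1]. The exact triangle used in Section 4 is due to Biran–Cornea [BC] and Mak–Wu [MW], and our use of families of local systems is in the spirit of [S3]. The spheres of Section 5 are tropical Lagrangians as in Mikhalkin [Mi], and the isotopy there is the reflection in a symmetric probe [ABM, Br].

**Organization of paper.** Section 2 collects standard constructions. Sections 3, 4 and 5 prove Theorems 1.2, 1.4 and 1.5 respectively, and are independent of one another. A lemma on polytopes is left to Appendix A.

## 2. Clean pairs and Lagrangian surgery

### 2.1. Preliminaries

Two submanifolds meet *cleanly* if their intersection is a submanifold whose tangent spaces are the intersections of their tangent spaces.

Let $(S_1,S_2)$ be a clean pair, and let $E_i$ be the exterior of the circle in $S_i$. The symplectic form pairs the two normal bundles of the circle nondegenerately. This identifies $\partial E_1$ with $\partial E_2$ up to isotopy, taking meridian to meridian. Set
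$$M=E_1\cup E_2. \tag{1}$$
Up to sign, the two Seifert longitudes differ by $n$ meridians for some $n\in\mathbb Z$. Hence $H_1(M;\mathbb Z)\cong\mathbb Z/n$, generated by the meridian. The *framing* is $|n|$.

Symplectomorphisms preserve the type and the framing of a clean pair. Since $H^1(S^3;\mathbb R)=0$, every isotopy through Lagrangian 3-spheres extends to a compactly supported Hamiltonian isotopy.

### 2.2. Surgery at a point and Dehn twists

Let $L,L'$ be Lagrangian submanifolds of dimension $m$ meeting transversely at a single point. Choose a Darboux chart in which
$$L=e^{i\phi}\mathbb R^m,\qquad L'=e^{i(\phi+\pi/3)}\mathbb R^m.$$
Let $\Gamma\subset\mathbb C\setminus\{0\}$ be an embedded curve in the sector $\phi\le\arg\zeta\le\phi+\pi/3$ which agrees with the two boundary rays outside a small disk. The surgery $L\#L'$ is obtained by replacing $L\cup L'$ in the chart with
$$\{\zeta u\mid \zeta\in\Gamma,\ u\in S^{m-1}\subset\mathbb R^m\}. \tag{2}$$
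This is Polterovich's surgery [Pol]; the usual model with a right angle differs from ours by an element of $SL(2,\mathbb R)$. Up to Lagrangian isotopy, it depends only on the ordered pair $(L,L')$.

**Proposition 2.1** ([S1, Appendix], [MW]). *Let $A$ be a Lagrangian 3-sphere and $\tau_A$ the Dehn twist about $A$, with the appropriate sign convention. If $L$ meets $A$ transversely at a single point, then $\tau_A(L)$ is Lagrangian isotopic to $A\#L$, and $\tau_A^{-1}(L)$ is Lagrangian isotopic to $L\#A$. The twist and the isotopies are supported near $A$.*

To recall the reason, take a Weinstein neighborhood of $A$ in which $L$ is a cotangent fiber, and let $S^1\subset A$ be a great circle through $A\cap L$. All four Lagrangians are swept out by rotating curves in $T^*S^1$, and the corresponding curves are isotopic.

If $L$ is oriented, these isotopies induce on $A\#L$ and $L\#A$ the orientations which agree with that of $L$ away from $A$.

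### 2.3. Attaching cotangent bundles

Let $(W,\lambda)$ be a Liouville domain. Let $L\subset W$ be a compact Lagrangian submanifold with $\partial L\subset\partial W$ and $\lambda|_L=0$ near $\partial L$. Given a compact manifold $E$ and a diffeomorphism $\partial E\to\partial L$, one can attach $T^*E$ to $W$ along the Legendrian $\partial L$ [EGL].

The result is a Liouville domain which deformation retracts to $W\cup E$ and contains the closed Lagrangian submanifold $L\cup E$. This operation is a sequence of Weinstein handle attachments, one for each handle of $E$ relative to $\partial E$. So if $W$ is Liouville homotopic to a Weinstein domain, the completion of the result is exact symplectomorphic to a Weinstein manifold [CE, Chapter 11].

## 3. Transfer of a knot between two spheres

In this section the index $j$ is taken modulo 3.

### 3.1. Three curves on a punctured torus

On $\mathbb R^2/\mathbb Z^2$ with the form $dx\wedge dy$, consider the curves
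$$\gamma_1=\{y=0\},\qquad\gamma_2=\{x=0\},\qquad\gamma_3=\{x+y=\tfrac12\},$$
oriented by $(1,0)$, $(0,-1)$ and $(-1,1)$ respectively. Any two meet transversely at one point, and
$$[\gamma_1]+[\gamma_2]+[\gamma_3]=0,\qquad\gamma_j\cdot\gamma_{j+1}=-1.$$
They cut the torus into a hexagon and two triangles of equal area. The chain $\gamma_1+\gamma_2+\gamma_3$ bounds the difference of the two triangles.

Remove a small open disk from the hexagon, and choose a primitive of $dx\wedge dy$ making the remainder a Liouville domain. After adding a closed 1-form supported in the interior, we may assume that $\gamma_1$ and $\gamma_2$ are exact. Then $\gamma_3$ is exact by Stokes' theorem. Let $(\Sigma,\lambda_\Sigma)$ be the completion.

Put $\phi_j=j\pi/3$. Near $\gamma_j\cap\gamma_{j+1}$, choose a Darboux coordinate $z$ in which
$$\gamma_j=e^{i\phi_j}\mathbb R,\qquad\gamma_{j+1}=e^{i(\phi_j+\pi/3)}\mathbb R. \tag{3}$$
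Define $\gamma_j\#\gamma_{j+1}$ by (2) in this chart. Since $\gamma_j\cdot\gamma_{j+1}=-1$, this is the resolution of the crossing which is compatible with the orientations.

**Lemma 3.1.** *There is $\psi_j\in\operatorname{Ham}_c(\Sigma)$ with $\psi_j(\gamma_{j+2})=\gamma_j\#\gamma_{j+1}$ as unoriented curves.*

*Proof.* The simple closed curve $\gamma_j\#\gamma_{j+1}$ has class $-[\gamma_{j+2}]$. On a once-punctured torus, a nonseparating simple closed curve is determined up to isotopy by its homology class. So there is an isotopy $c_t$ from $\gamma_{j+2}$ to $\gamma_j\#\gamma_{j+1}$.

The curve $c_1$ is exact. Indeed, it differs from $\gamma_j+\gamma_{j+1}$ by the boundaries of two corner regions. These regions are exchanged by $z\mapsto-z$ and occur with opposite signs.

Choose a compactly supported closed 1-form with period 1 on $c_0$, and let $\kappa^r$ be the flow of the dual symplectic vector field. The period of $\lambda_\Sigma$ on $\kappa^r(c_t)$ is affine in $r$ with slope $\pm1$. Hence there is a smooth function $r(t)$, with $r(0)=r(1)=0$, such that every curve $\kappa^{r(t)}(c_t)$ is exact. An isotopy through exact curves extends to a compactly supported Hamiltonian isotopy. ∎

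### 3.2. The Weinstein manifold

Let $w$ be the coordinate on $\mathbb C^2$, and put $\Pi_\phi=e^{i\phi}\mathbb R^2$. As an oriented plane, $\Pi_\phi$ depends only on $\phi$ modulo $\pi$, and
$$\Pi_\phi\cap\Pi_{\phi'}=\{0\}\quad\text{if }\phi\not\equiv\phi'\pmod\pi. \tag{4}$$
We consider the oriented Lagrangian submanifolds
$$L_j=\gamma_j\times\Pi_{\phi_j}\subset\Sigma\times\mathbb C^2.$$
Any two of them meet transversely at one point, which lies in $\{w=0\}$.

**Lemma 3.2.** *There is $\Psi_j\in\operatorname{Ham}_c(\Sigma\times\mathbb C^2)$ such that:*

- *$\Psi_j=\psi_j\times\mathrm{id}$ near $\Sigma\times\{0\}$.*
- *For every $(z,w)$, the $\mathbb C^2$-component of $\Psi_j(z,w)$ is $e^{i\vartheta}w$ for some $\vartheta$ with $|\vartheta|<\pi/6$.*

*Proof.* Let $h_t$ be a compactly supported Hamiltonian generating $\psi_j$. Let $\beta\colon[0,\infty)\to[0,1]$ have compact support and equal 1 near 0. The flow of $h_t(z)\beta(|w|^2)$ preserves $|w|$ and rotates $w$ with angular speed $2|h_t\beta'|$. Its time-one map has both properties if $\max|\beta'|$ is small enough. ∎

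We now close up the $L_j$ to spheres.

**Lemma 3.3.** *Let $J_1,J_2,J_3$ be oriented knots. There are a compact domain $W\subset\Sigma\times\mathbb C^2$, a Weinstein manifold $X\supset W$ with $c_1(X)=0$, and oriented Lagrangian spheres $A_1,A_2,A_3\subset X$ such that:*

- *The isotopies defining the $\Psi_j$ are supported in the interior of $W$.*
- *$A_j\cap W=L_j\cap W$, and the $A_j$ are disjoint outside $W$.*
- *The oriented knot $\gamma_j\times\{0\}\subset A_j$ has type $J_j$.*

*Proof.* Let $\lambda_0$ be the sum of $\lambda_\Sigma$ and the radial Liouville form on $\mathbb C^2$. Since $\gamma_j$ is exact, there is a compactly supported $f_j\colon\Sigma\to\mathbb R$ with $df_j=\lambda_\Sigma$ on $T\gamma_j$.

Choose $\chi_j\colon\mathbb C^2\to[0,1]$ which vanishes near $0$ and is invariant under dilations on $\{|w|\ge1\}$. On $\{|w|\ge1\}$, we require $\chi_j$ to be 1 near $\Pi_{\phi_j}$ and 0 near the other two planes. Set
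$$F=\sum_jf_j(z)\chi_j(w),\qquad\lambda_t=\lambda_0-t\,dF\quad(0\le t\le1).$$
Then $\lambda_1$ vanishes on $L_j\cap\{|w|\ge1\}$.

Let $Z_t$ be the Liouville field of $\lambda_t$. Choose a proper function $g_\Sigma\ge0$ on $\Sigma$ with $dg_\Sigma(Z_\Sigma)=g_\Sigma$ outside a compact set, where $Z_\Sigma$ is the Liouville field of $\lambda_\Sigma$. Put $g=g_\Sigma+|w|^2$.

The Poisson bracket $\{F,g\}$ is bounded, because the $f_j$ have compact support and $|d\chi_j|=O(1/|w|)$. Therefore $dg(Z_t)-g$ is bounded, uniformly in $t$. For large $R$, the set $W=\{g\le R\}$ is thus a Liouville domain for every $\lambda_t$, and it has the first property. The domain $(W,\lambda_1)$ is Liouville homotopic to the product domain $(W,\lambda_0)$, and hence to a Weinstein domain.

Each $L_j\cap W$ is a solid torus with core $\gamma_j\times\{0\}$. By (4), the three Legendrian boundary tori are disjoint. Glue the exterior $N_j$ of $J_j$ to $L_j\cap W$ so as to obtain an oriented 3-sphere in which the oriented core has type $J_j$. Attach the $T^*N_j$ as in Subsection 2.3. Let $X$ be the completion, and put $A_j=(L_j\cap W)\cup N_j$.

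It remains to compute $c_1$. The flat trivialization of the tangent bundle of the torus extends over $\Sigma$ and gives a trivialization of $TW$. In it, the tangent spaces of each $L_j$ are constant. So along $\partial N_j$, the resulting trivialization of $\det_{\mathbb C}TX$ is homotopic to the one given by the orientation of $A_j$. The latter extends over $N_j$. Since $X$ retracts to $W\cup N_1\cup N_2\cup N_3$, we get $c_1(X)=0$. ∎

### 3.3. Three clean pairs

Near $A_j\cap A_{j+1}$, the coordinate (3) and $w$ form a Darboux chart in which
$$A_j=e^{i\phi_j}\mathbb R^3,\qquad A_{j+1}=e^{i(\phi_j+\pi/3)}\mathbb R^3.$$
Define $A_j\#A_{j+1}$ in this chart, using the same curve $\Gamma$ as for $\gamma_j\#\gamma_{j+1}$. Extend $\Psi_j$ to $X$ by the identity, and set
$$Q_j=\bigl(A_j\#A_{j+1},\ \Psi_j(A_{j+2})\bigr).$$

**Proposition 3.4.** *The sphere $A_j\#A_{j+1}$ has an orientation agreeing with those of $A_j$ and $A_{j+1}$. With this orientation, $Q_j$ is a clean pair of type $(J_j\#J_{j+1},\,J_{j+2})$.*

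*Proof.* The two spheres are disjoint outside $W$. Inside $W$, by (2) and Lemma 3.2,
$$A_j\#A_{j+1}\subset\Sigma\times\!\!\bigcup_{0\le\phi-\phi_j\le\pi/3}\!\!\Pi_\phi,\qquad
\Psi_j(A_{j+2})\subset\Sigma\times\!\!\bigcup_{\pi/2<\phi-\phi_j<5\pi/6}\!\!\Pi_\phi.$$
By (4), they can meet only in $\{w=0\}$. Their intersections with $\{w=0\}$ are $\gamma_j\#\gamma_{j+1}$ and $\psi_j(\gamma_{j+2})$. By Lemma 3.1, these are the same circle $K$.

Along $K$, the tangent space of the second sphere is $TK\oplus\Pi_{\phi_{j+2}}$. That of the first is
$$TK\oplus\Pi_\phi,\qquad\phi_j\le\phi\le\phi_j+\pi/3. \tag{5}$$
Indeed, at the point $\zeta\cdot(\pm1,0,0)$ of the handle (2), the tangent space is $T_\zeta\Gamma\oplus\zeta\mathbb R^2$. By (4) again, the intersection is clean.

The curve $K$ is the oriented resolution of $\gamma_j\cup\gamma_{j+1}$. Hence the product orientation of (5) varies continuously along $K$ and agrees with the orientations of both $A_j$ and $A_{j+1}$.

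The surgery removes from each of $A_j$ and $A_{j+1}$ a round ball meeting the knot in a diameter. It then inserts the pair $(S^2,\{(\pm1,0,0)\})\times[0,1]$. This is the oriented connected sum of pairs, so $K$ has type $J_j\#J_{j+1}$ in the first sphere. In the second sphere, $K=\Psi_j(\gamma_{j+2}\times\{0\})$ has type $J_{j+2}$. ∎

### 3.4. Proof of main theorem

Let $\overline Q_j$ denote $Q_j$ with its two entries exchanged.

**Theorem 3.5.** *Each of the six pairs $Q_j$, $\overline Q_j$ is carried by a compactly supported symplectomorphism of $X$ to a clean pair Hamiltonian isotopic to $Q_1$. The framing of $Q_1$ can be prescribed. In particular, Theorem 1.2 holds.*

*Proof.* Write $\simeq$ for Hamiltonian isotopy of oriented Lagrangian spheres, and put $\tau_j=\tau_{A_j}$. The sphere $A_j$ meets each of the other two transversely at one point. By Proposition 2.1,
$$\tau_j^{-1}(A_j\#A_{j+1})\simeq A_{j+1}\simeq\Psi_{j+2}(A_{j+1})$$
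and
$$\tau_j^{-1}\bigl(\Psi_j(A_{j+2})\bigr)\simeq\tau_j^{-1}(A_{j+2})\simeq A_{j+2}\#A_j.$$
The right-hand sides are the two entries of $\overline Q_{j+2}$. Thus $\tau_j^{-1}(Q_j)$ is Hamiltonian isotopic to $\overline Q_{j+2}$, and likewise $\tau_j^{-1}(\overline Q_j)$ to $Q_{j+2}$.

Symplectomorphisms preserve the relation of Hamiltonian isotopy. We may therefore compose these steps along the chain
$$Q_1,\quad\overline Q_3,\quad Q_2,\quad\overline Q_1,\quad Q_3,\quad\overline Q_2.$$
This proves the first assertion. Symplectomorphisms also preserve types, so Proposition 3.4 gives the six types of Theorem 1.2.

Finally, change the gluing map of $N_3$ by a Dehn twist along the meridian. The knot types are unaffected, while the Seifert longitude in $A_3$ changes by one meridian. So the integer $n$ of Subsection 2.1 for $Q_1$ can be given any value. ∎

**Remark 3.6.** The step from $Q_1$ to $\overline Q_3$ does not require $A_3$ to be a sphere. The isotopy of $\tau_1^{-1}(A_3)$ in Proposition 2.1 is supported in a 3-ball in this Lagrangian, so it is Hamiltonian in any case. Take $J_2=U$.

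If $N_3$ is not attached, then $A_3$ becomes an exact Lagrangian $S^1\times\mathbb R^2$. After applying $\Psi_1$, its core is its clean intersection with the sphere $A_1\#A_2$, in which it has type $J_1$. This is how the conormal bundle of $J_1$ meets the zero section of $T^*S^3$. A compactly supported Hamiltonian isotopy of $X$ turns this intersection into an unknot in the sphere.

If instead we cap off $L_3$ to $S^1\times S^2$, the transferred summand is undone by the light bulb trick. The knot then disappears from both Lagrangians.

## 4. Constraints via Floer cohomology with local coefficients

Throughout this section, $X$ is a Liouville 6-manifold with $c_1(X)=0$. We consider Hamiltonian isotopic clean pairs $(S_1,S_2)$ and $(S_1',S_2')$ of types $(K_1,K_2)$ and $(K_1',K_2')$. The first is assumed to have framing 0.

### 4.1. Setup

We use the graded Floer theory of closed, connected, exact, spin Lagrangians with vanishing Maslov class [S2]. Let $R$ be a commutative ring. A character $\rho\colon H_1(L;\mathbb Z)\to R^\times$ defines an object $L_\rho$ of the Fukaya category over $R$.

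By exactness, all operations are finite signed counts weighted by holonomies. So the Floer complexes are finite free complexes over $R$, and they and their products are compatible with change of rings. There is a homotopy equivalence
$$CF^*(L_\rho,L_{\rho'})\simeq C^*(L;\rho'/\rho). \tag{6}$$

We also use the following result of Mak–Wu [MW, Sections 2, 4 and 6], which builds on [BC]. Lagrangian surgery along the connected clean intersection $S_1\cap S_2$ produces an exact Lagrangian submanifold $M$ with vanishing Maslov class, diffeomorphic to (1). For one of the two surgeries and suitable gradings, there is an exact triangle
$$S_1\xrightarrow{u}S_2\xrightarrow{i}M\xrightarrow{p}S_1[1] \tag{7}$$
in the derived Fukaya category over $\mathbb F_2$. Let $M'$ be obtained in the same way from $(S_1',S_2')$. Both $M$ and $M'$ are orientable 3-manifolds, and we fix spin structures on them.

**Lemma 4.1.** *After a shift of grading, $M$ and $M'$ are isomorphic over $\mathbb F_2$.*

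*Proof.* By [Poz], $HF^*(S_1,S_2)$ has dimension one in each of two consecutive degrees and vanishes otherwise. We claim that $u$ is the generator of the lower degree.

Since $HF^0(M,M)=\mathbb F_2$, the object $M$ is indecomposable, so $u\ne0$. Suppose that the nonzero degrees are $-1$ and $0$. Take a nonzero $x\colon S_1[1]\to S_2$. Then $xp\neq0$, because $HF^{-1}(S_2,S_2)=0$.

Next, $HF^{-1}(S_1,S_1)=0$ and $HF^0(S_2,S_1)\cong HF^3(S_1,S_2)^*=0$. So (7) gives $HF^0(M,S_1)=0$, and hence $ixp\ne0$. But $(ixp)^2=0$, which is impossible in $HF^0(M,M)=\mathbb F_2$. This proves the claim.

The same argument applies to $M'$. Hamiltonian isotopic spheres are isomorphic objects, and the generator of lowest degree is unique. So the two cones are isomorphic up to shift. ∎

### 4.2. Families of local systems

Since $H_1(M;\mathbb Z)=\mathbb Z$, a character of $M$ is a unit $s\in R^\times$. Let $(R,\mathfrak m)$ be a Noetherian local ring with residue field $\mathbb F_2$. Take $s\in R^\times$ and a character $\rho'$ of $M'$. Both are trivial modulo $\mathfrak m$.

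By Lemma 4.1 and (6), the reduction of $CF^*(M_s,M'_{\rho'})$ modulo $\mathfrak m$ has cohomology $H^*(M;\mathbb F_2)$. This has dimension one in each of the degrees $0,1,2,3$. Hence the complex is homotopy equivalent to a minimal complex
$$R\xrightarrow{f}R\to R\to R,\qquad f\in\mathfrak m. \tag{8}$$
The ideal $(f)$ is well defined and compatible with local homomorphisms of $R$.

**Lemma 4.2.** *The objects $M_s$ and $M'_{\rho'}$ are isomorphic over $R/(f)$.*

*Proof.* Over $R/(f)$, the generator of degree 0 in (8) is a cocycle $a$. It reduces to the isomorphism of Lemma 4.1. For $N=M_s$ or $M'_{\rho'}$, composition with $a$ is a chain map
$$CF^*(N,M_s)\to CF^*(N,M'_{\rho'})$$
of finite free complexes. It is a quasi-isomorphism modulo $\mathfrak m$, so it is a quasi-isomorphism by Nakayama's lemma. The two choices of $N$ show that $a$ is invertible. ∎

If $2=0$ in $R$ and $\rho'=1$, the complex is equivalent to $CF^*(M_s,M)\simeq C^*(M;s^{-1})$. Therefore
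$$(f)=(s-1)\quad\text{if }2=0\text{ in }R\text{ and }\rho'=1. \tag{9}$$

**Proposition 4.3.** *The pair $(S_1',S_2')$ has framing $0$. Moreover, there are a smooth connected affine complex curve $Z$ and étale maps $s,s'\colon Z\to\mathbb C^*$ such that $M_s\cong M'_{s'}$ over $\mathcal O(Z)$.*

*Proof.* First take $R=\mathbb Z_2[[s-1]]$ and $\rho'=1$, where $\mathbb Z_2$ is the ring of 2-adic integers. By (9), $f$ is a unit times $s-1$ modulo 2, so $R/(f)\cong\mathbb Z_2$. Lemma 4.2 and (6) give $H^*(M;\mathbb Z_2)\cong H^*(M';\mathbb Z_2)$. Thus $b_1(M')=1$, which means that the framing is 0.

Characters of $M'$ are now also units $s'$. Let $R$ be the localization of $\mathbb Z[s^{\pm1},s'^{\pm1}]$ at $\mathfrak m=(2,s-1,s'-1)$. By (9) and its counterpart for $s=1$,
$$f\equiv(s-1)+(s'-1)\pmod{(2)+\mathfrak m^2}.$$
Hence $R/(f)$ is a regular local ring of dimension 2, and both $(2,s-1)$ and $(2,s'-1)$ are regular systems of parameters. In particular it is a domain, whose completion is $\mathbb Z_2[[s-1]]=\mathbb Z_2[[s'-1]]$.

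Its fraction field therefore has characteristic zero, and $s$ and $s'$ are each transcendental over $\mathbb Q$. This field is generated by $s$ and $s'$ subject to the relation $f=0$, so it has transcendence degree one.

The isomorphism of Lemma 4.2 and its inverse are defined over a finitely generated $\mathbb Q$-subalgebra $B$ of this field containing $s^{\pm1}$ and $s'^{\pm1}$. The functions $s,s'$ are nonconstant on each irreducible component of the curve $\operatorname{Spec}(B\otimes\mathbb C)$. Take for $Z$ a sufficiently small affine open subset of one component. ∎

### 4.3. Conservation of the Alexander polynomial

Put $\Delta=\Delta_{K_1}\Delta_{K_2}$ and $\Delta'=\Delta_{K_1'}\Delta_{K_2'}$.

Let $\alpha\in\mathbb C^*\setminus\{1\}$. The torus $\partial E_1$ is acyclic when the meridian has holonomy $\alpha$. So near $\alpha$, the twisted cohomology of $M$ is the direct sum of those of the two knot exteriors. Consequently $H^*(M;\alpha)\ne0$ if and only if $\Delta(\alpha)=0$. More precisely, the total length of $H^*(M;t)$ over the local ring $\mathbb C[t]_{(t-\alpha)}$ is the multiplicity of $\alpha$ as a root of $\Delta$. The same holds for $M'$ and $\Delta'$.

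**Theorem 4.4.** *The pair $(S_1',S_2')$ has framing $0$, and $\Delta=\Delta'$.*

*Proof.* The first assertion is in Proposition 4.3. Fix $y\in Z$. By that proposition and (6), there is an isomorphism of $\mathcal O(Z)$-modules
$$H^*\bigl(M;s/s(y)\bigr)\cong H^*\bigl(M';s'/s'(y)\bigr). \tag{10}$$
Likewise, for every $z\in Z$,
$$H^*\bigl(M;s(z)/s(y)\bigr)\cong H^*\bigl(M';s'(z)/s'(y)\bigr). \tag{11}$$

In degree 0, (11) says that $s(z)=s(y)$ if and only if $s'(z)=s'(y)$. So both projections are birational on the image curve of $(s,s')$. Thus $s'=g\circ s$ for a Möbius transformation $g$.

If $\Delta=\Delta'=1$, there is nothing to prove. Otherwise, by symmetry, we may assume that $\Delta$ has a root $\alpha$. Note that $\alpha\neq1$. For all but finitely many $x\in\mathbb C^*$, both $x$ and $\alpha x$ lie in $s(Z)$. For such $x$, the number $g(\alpha x)/g(x)$ differs from 1, and (11) shows that it is a root of $\Delta'$.

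A rational function with finitely many values is constant. Hence $g(\alpha x)=\alpha'g(x)$ for a constant $\alpha'\ne1$. Then $g$ preserves the fixed point set $\{0,\infty\}$ of these two multiplications, so $g(x)=cx^{\pm1}$.

Now let $\alpha\ne1$ be arbitrary in $\mathbb C^*$. Choose $y,z\in Z$ with $s(z)/s(y)=\alpha$, and compare the lengths in (10) at $z$. Since $s$ and $s'$ are étale, the multiplicity of $\alpha$ in $\Delta$ equals that of $\alpha^{\pm1}$ in $\Delta'$. Both polynomials are symmetric and take the value 1 at 1, so they are equal. ∎

## 5. Torus knots in toric threefolds

### 5.1. Lagrangian spheres over segments

A Delzant polytope $P\subset\mathbb R^3$ defines a smooth projective toric threefold $X_P$ with a Kähler form. As a space, $X_P$ is the quotient of $P\times\mathbb R^3/\mathbb Z^3$ in which, over each facet, the circle in the direction of its normal is collapsed. In the coordinates $(x,\theta)$, the form is $\sum dx_j\wedge d\theta_j$.

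**Lemma 5.1** (cf. [Mi]). *Let $\sigma\subset P$ be a segment with primitive integral direction $v$, whose interior lies in the interior of $P$. Suppose that each endpoint lies on exactly two facets, whose primitive inward normals satisfy $\langle n,v\rangle=\langle n',v\rangle=\pm1$. Then the image $S(\sigma)$ of*
$$\sigma\times\{\theta\mid\langle\theta,v\rangle=0\in\mathbb R/\mathbb Z\}$$
*is a Lagrangian submanifold of $X_P$. It is a union of two solid tori, whose meridians are the classes $n-n'$ at the two endpoints.*

*Proof.* The assertion is clear over the interior of $\sigma$. At an endpoint, let $\ell,\ell'\ge0$ be the inequalities of the two facets. Complete $n,n'$ to a basis of $\mathbb Z^3$ by a vector $n''$ with $\langle n'',v\rangle=0$. Write $\theta=\vartheta n+\vartheta'n'+\vartheta''n''$. Then
$$z=\sqrt{\ell/\pi}\,e^{2\pi i\vartheta},\qquad z'=\sqrt{\ell'/\pi}\,e^{2\pi i\vartheta'},\qquad(\langle n'',x\rangle,\vartheta'')$$
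are Darboux coordinates. In them, $S(\sigma)$ is given by $z'=\bar z$ and $\langle n'',x\rangle=\mathrm{const}$. This is a Lagrangian solid torus with meridian $n-n'$. ∎

### 5.2. The polytope

Suppose that $pq'-qp'=\pm1$. Then there is a basis $c_-,c_+$ of $\mathbb Z^2$ with
$$e_2=pc_-+qc_+,\qquad e_1=p'c_-+q'c_+. \tag{12}$$
Choose $u_\pm\in\mathbb Z^2$ so that the four vectors $u_\pm$ and $u_\pm+c_\pm$ have positive entries. Write $\bar x=(x_1,x_2)$. Define a compact polytope $P_0$ by
$$x_1+1\ge0,\qquad x_2+1\ge0,\qquad x_1+x_2+1\ge0, \tag{13}$$
$$\langle u_\pm,\bar x\rangle\mp x_3+a\ge0,\qquad\langle u_\pm+c_\pm,\bar x\rangle\mp x_3+a\ge0, \tag{14}$$
$$b-x_1\ge0,\qquad b-x_1+x_3\ge0,\qquad b-x_2\ge0. \tag{15}$$
Here $a>0$ is so large that the four inequalities (14) are strict on the trapezoid
$$D=\{x_1\ge-1,\ x_2\ge-1,\ |x_1+x_2|\le1,\ x_3=0\},$$
and $b>\max\{a,2\}$.

The polytope $P_0$ contains $D$ and the segments $\sigma_1=[-ae_3,ae_3]$ and $\sigma_2=[-e_1,be_1]$. On $D$, only inequalities in (13) can be equalities, and at most two at a time. On the two segments, all inequalities are strict except for the following pairs at the endpoints.

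| Endpoint | Inward normals | Difference |
|---|---|---|
| $\pm ae_3$ | $(u_\pm,\mp1)$, $(u_\pm+c_\pm,\mp1)$ | $(c_\pm,0)$ |
| $-e_1$ | $(1,0,0)$, $(1,1,0)$ | $e_2$ |
| $be_1$ | $(-1,0,0)$, $(-1,0,1)$ | $e_3$ |

Thus at each point of $\sigma_1\cup\sigma_2\cup D$, the normals of the facets through that point form part of a basis of $\mathbb Z^3$. By Lemma A.1, there is a Delzant polytope $P\subset P_0$ which agrees with $P_0$ near this set. By Lemma 5.1 and the table, $S_1=S(\sigma_1)$ and $S_2=S(\sigma_2)$ are Lagrangian 3-spheres in $X_P$.

### 5.3. The Hamiltonian isotopy

**Theorem 5.2.** *For a suitable orientation of $S_1$, the pair $(S_1,S_2)$ is a clean pair of type $(T_{p,q},U)$. There is a Hamiltonian diffeomorphism $\varphi$ of $X_P$ such that $(S_1,\varphi(S_2))$ is a clean pair of type $(T_{p',q'},U)$.*

*Proof.* The two segments meet only at the origin. Near the fiber over it,
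$$S_1=\{x_1=x_2=0,\ \theta_3=0\},\qquad S_2=\{x_2=x_3=0,\ \theta_1=0\}.$$
So the intersection is a clean circle $K$ in the class $e_2$. It lies on a Heegaard torus of each sphere. In $S_2$ it is a meridian of one of the solid tori, hence an unknot. In $S_1$, we choose the orientation for which the class $mc_-+m'c_+$ is $T_{m,m'}$. Then $K$ is $T_{p,q}$ by (12).

The inequalities (13) define the toric surface
$$Y=\{(z_0,z_1,z_2)\in\mathbb C^3\mid\pi|z_1|^2+\pi|z_2|^2-\pi|z_0|^2=1\}/S^1,$$
where the circle acts with weights $(-1,1,1)$, and $x_j+1=\pi|z_j|^2$ for $j=1,2$. The group $U(2)$ acts on $(z_1,z_2)$ in a Hamiltonian way and preserves $r=x_1+x_2$. Since $U(2)$ is compact and connected, the exchange $\iota$ of $z_1$ and $z_2$ is the time-one map of a Hamiltonian $G$ on $Y$ which Poisson commutes with $r$. The map $\iota$ exchanges $(x_1,\theta_1)$ with $(x_2,\theta_2)$.

The polytope $P$ agrees near $D$ with the polyhedron (13). So for small $\epsilon>0$, the open set $\{r<1,\ |x_3|<\epsilon\}$ of $X_P$ is identified with the open set of $Y\times T^*S^1$ given by the same conditions.

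Choose a function $\chi(r,x_3)$ with compact support in this range which equals 1 near $(0,0)$. Extend $\chi G$ by zero to $X_P$, and let $\varphi$ be its time-one map. The flow preserves $r$ and $x_3$. Hence $\varphi=\iota\times\mathrm{id}$ on an invariant neighborhood of $\{r=x_3=0\}$.

We have $\varphi(S_2)\subset\{x_3=0\}$, and $S_1$ meets $\{x_3=0\}$ only over the origin. Near the fiber over the origin,
$$\varphi(S_2)=\{x_1=x_3=0,\ \theta_2=0\}.$$
So $S_1\cap\varphi(S_2)$ is the clean circle $\varphi(K)$, in the class $e_1$. It is unknotted in $\varphi(S_2)$, and it is $T_{p',q'}$ in $S_1$ by (12). ∎

The last sentence of Theorem 1.5 is the case $(p,q)=(2,3)$, $(p',q')=(1,1)$.

## Appendix A. Truncation of polytopes

**Lemma A.1.** *Let $P_0\subset\mathbb R^3$ be a compact 3-dimensional polytope with rational normals, and let $C\subset P_0$ be compact. Suppose that at each point of $C$, the primitive normals of the facets through it form part of a basis of $\mathbb Z^3$. Then there is a Delzant polytope $P\subset P_0$ which agrees with $P_0$ near $C$.*

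*Proof.* This is toric resolution of singularities [Fu, Section 2.6]; we check that it can be carried out away from $C$.

Call a face *singular* if its normal cone is not generated by part of a basis. Singular faces are disjoint from $C$. Let $n$ be a primitive lattice vector in the relative interior of the normal cone of a singular face $F$. Impose the additional inequality $\langle n,x\rangle\ge\langle n,F\rangle+\epsilon$. For small $\epsilon>0$, this leaves the polytope unchanged near $C$ and performs the star subdivision of its normal fan at $n$.

Doing this once at each non-simple vertex makes the fan simplicial. Now take a 3-dimensional cone of maximal multiplicity, with primitive generators $n_i$. If its multiplicity exceeds 1, it contains a primitive lattice vector $\sum t_in_i$ with $0\le t_i<1$. This vector lies in the relative interior of a singular cone. Subdividing at it replaces each 3-dimensional cone containing it by cones of smaller multiplicity. After finitely many steps, all multiplicities are 1. ∎

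## References

[ABM] M. Abreu, M. S. Borman and D. McDuff, *Displacing Lagrangian toric fibers by extended probes*, Algebr. Geom. Topol. 14 (2014).

[AO] T. Asano and Y. Okamoto, *Topological constraints on clean Lagrangian intersections via microlocal sheaf theory*, arXiv:2603.17960.

[AL] J. Asplund and Y. Li, *Persistence of unknottedness of clean Lagrangian intersections*, arXiv:2501.09110.

[BC] P. Biran and O. Cornea, *Lagrangian cobordism and Fukaya categories*, Geom. Funct. Anal. 24 (2014).

[Br] J. Brendel, *Hamiltonian classification of toric fibres and symmetric probes*, arXiv:2302.00334.

[CE] K. Cieliebak and Y. Eliashberg, *From Stein to Weinstein and back*, AMS Colloquium Publications 59, 2012.

[EGL] Y. Eliashberg, S. Ganatra and O. Lazarev, *Flexible Lagrangians*, Int. Math. Res. Not. (2020).

[Fu] W. Fulton, *Introduction to toric varieties*, Annals of Mathematics Studies 131, 1993.

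[GP] S. Ganatra and D. Pomerleano, *A log PSS morphism with applications to Lagrangian embeddings*, J. Topol. 14 (2021).

[MW] C. Y. Mak and W. Wu, *Dehn twist exact sequences through Lagrangian cobordism*, Compos. Math. 154 (2018).

[Mi] G. Mikhalkin, *Examples of tropical-to-Lagrangian correspondence*, Eur. J. Math. 5 (2019).

[O1] Y. Okamoto, *On knot types of clean Lagrangian intersections in $T^*\mathbb R^3$*, arXiv:2305.09912.

[O2] Y. Okamoto, *Topological constraints on clean Lagrangian intersections from $\mathbb Q$-valued augmentations*, arXiv:2505.00330.

[Pol] L. Polterovich, *The surgery of Lagrange submanifolds*, Geom. Funct. Anal. 1 (1991).

[Poz] M. Poźniak, *Floer homology, Novikov rings and clean intersections*, in Northern California Symplectic Geometry Seminar, AMS, 1999.

[S1] P. Seidel, *Lagrangian two-spheres can be symplectically knotted*, J. Differential Geom. 52 (1999).

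[S2] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, EMS, 2008.

[S3] P. Seidel, *Abstract analogues of flux as symplectic invariants*, Mém. Soc. Math. Fr. 137 (2014).

[SW] I. Smith and M. Wemyss, *Double bubble plumbings and two-curve flops*, Selecta Math. 29 (2023).
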